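\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\la}{\lambda}
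\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title[Linear preservers over an arbitrary field]{Linear preservers of minimal elements over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the invertible linear transformations that preserve the rational points of the highest weight orbit in an irreducible representation or Weyl module of a split semisimple group. Over a field with $q$ elements, for every $q$-restricted highest weight, they form the normalizer of an explicit finite group.
\end{abstract}

\maketitle

A classical theorem (see for example \cite{MM}) says that an invertible linear transformation of the $m$-by-$n$ matrices that takes rank 1 matrices to rank 1 matrices is
\[
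X \mapsto AXB \quad\text{or, if $m=n$,}\quad X \mapsto AX^tB .
\]
Bermudez, Garibaldi, and Larsen \cite[Th.~3.2]{BGL} extended this to the highest weight orbit $\O\subseteq\P(V)$ in an irreducible representation or Weyl module $V$ of a split semisimple group $G$ over a field $K$: the stabilizer of $\O$ is the normalizer of $G$. Their theorem carries two provisos. The orbit must not be exceptional in the sense of Demazure, and a transformation must preserve the points of $\O$ over the algebraic closure of $K$, not just the $K$-points.

We remove both provisos in Theorem \ref{main}. For infinite $K$ the second is harmless, because $\O(K)$ is dense in $\O$. For $K=\F_q$ the set $\O(K)$ need not determine $\O$, and it can have symmetries that do not normalize $G$ (Example \ref{frob}). We prove that the statement survives with the finite group $G(K)$ in place of $G$, after an explicit enlargement. This holds for every $G$, every $q$, and every $q$-restricted highest weight, so it covers every irreducible representation of $G(K)$ over $K$. The reason is that linear dependence in $\O(K)$ already determines the building of $G(K)$ (Theorem \ref{matroid}). In sections \ref{rank.sec} and \ref{equal.sec} we study the sets of $q+1$ points whose span is as small as that of a line of the building. In sections \ref{hyp.sec} and \ref{chow.sec} we recover the lines, and from them the building.

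The new content is the case of finite $K$. Over algebraically closed fields, the connected automorphism group of $\O$ was found by Demazure \cite{Dem} and, for non-reduced stabilizers, by Maccan \cite{Mac}. Stabilizers of invariant polynomials and of secant varieties are treated in \cite{GG} and \cite{GHL}. Over finite fields we know of earlier solutions only for particular families, such as Grassmannians \cite{Chow,GK}, Veronese varieties \cite{Dur,Ber}, and point--hyperplane flags \cite{CG}. Small dependent sets in twisted Veronese varieties are studied in \cite{GP,DLP}.

\subsection*{An application to codes}
Evaluating linear forms on $\O(\F_q)$ gives a linear code, whose monomial automorphism group modulo scalars is the group determined here, see \cite[\S2]{GK}. So Theorem \ref{main} gives the automorphism group of every such flag variety code with $q$-restricted weight.

\subsection*{Notation}
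We write $p$ for the characteristic of $K$, and $\GL(V)$, $\PGL(V)$ for groups of $K$-points. We fix $T\subset B=TU\subset G$, with simple roots $I$ and fundamental weights $\om_\al$, numbered as in Bourbaki. A dominant weight $\la=\sum\la_\al\om_\al$ is \emph{$q$-restricted} if all $\la_\al<q$. The irreducible module and the Weyl module are $L(\la)$ and $V(\la)$, and $v^+$ is a highest weight vector.

We use \cite{Jan} for representations and \cite{Tits} for buildings. We also use the following theorems of Steinberg \cite[\S\S12, 13]{St}, for simply connected $G$. If $\mu$ is $p$-restricted, then $L(\mu+p\nu)=L(\mu)\ot L(\nu)^{(p)}$. For $K=\F_q$, the $L(\nu)$ with $\nu$ $q$-restricted are the distinct simple $G(K)$-modules. They are absolutely simple, and in each of them $U(K)$ fixes only the line $Kv^+$. The Weyl module with all $\la_\al=q-1$ is one of them.

\section{Minimal elements and their preservers}\label{setup.sec}

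Let $G$ be a split, simply connected semisimple group over $K$, and let $V$ be $L(\la)$ or $V(\la)$. We assume that no simple factor $G_i$ of $G$ acts trivially, and we write $V=\bigotimes V_i$. Let $\O\subseteq \P(V)$ be the orbit of $Kv^+$, with its reduced structure, and put $\Om:=\O(K)$. The \emph{minimal elements} of $V$ are the vectors spanning a point of $\Om$. Our object is the group
\[
\Gamma:=\{\tau\in\PGL(V)\mid \tau\Om=\Om\}.
\]
It is enough to ask that $\tau\Om\subseteq\Om$, by counting if $K$ is finite and by density if not.

\begin{table}[hbt]
\[
\begin{array}{|c|cc|cc|c|}\hline
\#&G_i&\om&G_i'&\om'&\text{condition}\\ \hline
1&C_n\ (n\ge2)&\om_1&A_{2n-1}&\om_1&\\
2&B_n\ (n\ge3)&\om_n&D_{n+1}&\om_{n+1}&\\
3&G_2&\om_1&B_3&\om_1&\\ \hline
4&B_n\ (n\ge2)&\om_1&C_n&\om_1&\text{$V$ irreducible, $p=2$}\\
5&C_n\ (n\ge3)&\om_n&B_n&\om_n&\text{$V$ irreducible, $p=2$}\\
6&G_2&\om_2&G_2&\om_1&\text{$V$ irreducible, $p=3$}\\ \hline
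\end{array}
\]
\caption{Replacements of a factor with highest weight $a\om$.}\label{tab}
\end{table}

\begin{lem}\label{env}
Suppose $V_i$ has highest weight $a\om$, with $(G_i,\om)$ as in Table \ref{tab}. Then $V_i$ is the pullback, along a homomorphism $G_i\to G_i'$, of the $G_i'$-module of the same kind with highest weight $a\om'$. The two highest weight orbits coincide.
\end{lem}

\begin{proof}
For lines 4--6, use the special isogeny. For lines 1--3, the standard inclusion identifies the two flag varieties and their ample generators \cite{Dem}. This settles the case of Weyl modules, which are dual to spaces of sections. The group $G_i$ is transitive on the closed $G_i'$-orbits in both $L(a\om')$ and its dual. So both are generated under $G_i$ by a highest weight vector, and this forces $L(a\om')$ to be irreducible for $G_i$.
\end{proof}

\begin{defn}\label{H.def}
The \emph{envelope} $\Gh$ is obtained from $G$ by making the replacements in Table \ref{tab} until none applies. It acts on $V$, with the same set $\Om$.

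Suppose $K=\F_q$. A \emph{Steinberg factor} is a factor $\SL_2$ with highest weight $q-1$. Its minimal elements give $q+1$ points in general position in $\P^{q-1}$, on which $\Sym(q+1)$ acts by projectivities. We write $H$ for the subgroup of $\PGL(V)$ generated by the image of $\Gh(K)$ and a copy of $\Sym(q+1)$ for each Steinberg factor.
\end{defn}

\begin{thm}\label{main}\
\begin{enumerate}
\item If $K$ is infinite, then $\Gamma$ is the image in $\PGL(V)$ of $N_{\GL(V)}(\Gh)(K)$.
\item If $K=\F_q$ and $\la$ is $q$-restricted, then $\Gamma=N_{\PGL(V)}(H)$.
\end{enumerate}
\end{thm}

The main step is the following, in which the permutation is not assumed to come from a linear map.

\begin{thm}\label{matroid}
Suppose $K=\F_q$, $\la$ is $q$-restricted, and $G=\Gh$. Every permutation of $\Om$ that preserves linear dependence is induced by an automorphism of the building of $G(K)$.
\end{thm}

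Here automorphisms need not preserve types. For $p$-restricted weights we get back the conclusion of \cite[Th.~3.2]{BGL} from the weaker hypothesis.

\begin{cor}\label{restricted}
Suppose $K$ is finite, $\la$ is $p$-restricted, and there is no Steinberg factor. If $p\ge5$ or $\Gh$ is simply laced, then $\Gamma$ is the image of $N_{\GL(V)}(\Gh)(K)$.
\end{cor}

The three proofs are completed in sections \ref{chow.sec} and \ref{proof.sec}. The corollary applies over every finite field to pure spinors and to the minuscule representations of $E_6$ and $E_7$. For decomposable vectors in $\wedge^dK^n$, compare \cite{GK}.

\begin{eg}[field automorphisms]\label{frob}
Let $q=p^m$ with $m>1$, let $G=\SL_n$, and take $\la=(1+p+\dots+p^{m-1})\mu$ with $\mu$ $p$-restricted. The minimal elements of $L(\la)$ are the multiples of $x\ot x^{(p)}\ot\dots\ot x^{(p^{m-1})}$ for $x$ minimal in $L(\mu)$. The cyclic shift of the tensor factors is linear and acts on $\Om$ as the Frobenius. It normalizes $H$ but not the algebraic group $G$.
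\end{eg}

\section{Lines and ranks}\label{rank.sec}

Until further notice, $K=\F_q$ with $q=p^m$, and $\la$ is $q$-restricted. Put $\Sigma:=\{\al\in I\mid\la_\al\ne0\}$. Then $\Om$ is the set of flags of type $\Sigma$ in the building. We write $y_\al$ for the vertex of type $\al$ of $y\in\Om$, and $Z_\al$ for the set of $\al$-vertices of a subset $Z$. Thus $\Om_\al$ is the set of all vertices of type $\al$. It lies in $\P(M_\al)$, where $M_\al$ is $L(\om_\al)$ or $V(\om_\al)$ according to the kind of $V$.

The \emph{shadow} of a residue is the set of points of $\Om$ that belong to one of its chambers. For $\al\in\Sigma$, an \emph{$\al$-line} is the shadow of a panel of type $\al$; it has $q+1$ points. Because residues are connected, we have for $J\subseteq\Sigma$:
\begin{equation}\label{conn}
\parbox{4.2in}{Two points have the same vertices of all types in $\Sigma\setminus J$ if and only if they are joined by a chain of lines with types in $J$.}
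\end{equation}

The \emph{rank} $\rk Z$ is the dimension of the span of $Z$ in $V$, and a \emph{circuit} is a minimal dependent set. The $\al$-line through $Kv^+$ spans the $\SL_2$-module of the same kind as $V$ with highest weight $a=\la_\al$. Its weights are $\la-e\al$ for $e\in E(a)$. Here $E(a)=\{0,\dots,a\}$ in the Weyl case. In the irreducible case $E(a)$ consists of those $e$ whose $p$-adic digits are at most the digits of $a$. So an $\al$-line has rank $d_\al:=|E(\la_\al)|\le q$. It is therefore dependent, and by double transitivity any two of its points lie in a circuit inside it.

\begin{lem}\label{span}
$\Om$ spans $V$, and $\Gamma$ acts faithfully on $\Om$.
\end{lem}

\begin{proof}
For the first claim we may take $V=V(\la)$. A nonzero linear form vanishing on $\Om$ is a section of a line bundle on $G/B$ that vanishes at all rational points. Multiplying it by a suitable section, we get a nonzero such section for the weight with all coordinates $q-1$. The sections for that weight form a simple $G(K)$-module, so they would all vanish at the rational points, which is absurd.

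A linear map fixing each point of $\Om$ has the same eigenvalue on all points of a circuit, hence on all points of a line. By \eqref{conn} it is a scalar.
\end{proof}

This section and the next prove the following.

\begin{prop}\label{key}
Let $\gamma$ be a permutation of $\Om$ that preserves rank, let $\ell$ be a line, and put $Y:=\gamma\ell$. There is an $\al\in\Sigma$ with $d_\al=\rk\ell$ such that the points of $Y$ share all their vertices except the $\al$-vertex, and $Y_\al$ lies on a projective line in $\P(M_\al)$.
\end{prop}

We use induction on $d:=\rk\ell$, for all $\gamma$ at once. Put $J:=\{\al\in\Sigma\mid d_\al<d\}$. By induction, $\gamma$ and $\gamma^{-1}$ preserve the equivalence relation in \eqref{conn}. As the type of $\ell$ is not in $J$, we conclude:
\begin{equation}\label{transv}
\text{No two points of $Y$ have the same vertices of all types in $\Sigma\setminus J$.}
\end{equation}

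\begin{proof}[Proof of Proposition \ref{key} for Weyl modules]
Multiplication of sections is surjective \cite[II.14.20]{Jan}, so $V$ embeds in $\bigotimes_\al M_\al^{\ot\la_\al}$. The line $\ell$ lies on a rational normal curve of degree $d-1$, so any $d+1$ points of $Y$ form a circuit $Z$. By \eqref{transv}, some $\al\in\Sigma\setminus J$ is not constant on $Z$. Put $a:=\la_\al\ge d-1$. Grouping the terms of the relation on $Z$ by their $\al$-vertex gives
\[
\sum_{v\in Z_\al}v^{\ot a}\ot w_v=0,
\]
with each $w_v\ne0$. So the vectors $v^{\ot a}$ are dependent. Products of $a$ linear forms separate any $a+1$ points, and any $a+2$ points that are not collinear. Hence $|Z_\al|=a+2=d+1$ and $Z_\al$ is collinear. The relation among the $v^{\ot a}$ is then unique, so the $w_v$ are proportional, and the other vertices are constant on $Z$. Any three points of $Y$ lie in such a $Z$.
\end{proof}

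\subsection*{Irreducible modules}
For the rest of the proof $V=L(\la)$. Shifting the $m$ digits of all the $\la_\al$ cyclically replaces the $G(K)$-module $V$ by a Frobenius twist. This changes no rank, so we may shift digits whenever convenient.

We compute ranks over $\Kb$, on the flag variety $\cB=B^-\backslash G$. For each $\de\in I$ it is a $\P^1$-bundle over $P_\de^-\backslash G$, where $P^-_\de$ is a minimal parabolic, and we call the fibers \emph{$\de$-curves}. The line bundle $\cL_\chi$ has degree $\pair{\chi}{\de}$ on them. A vertex $v$ of type $\al$ defines a section $f_v$ of $\cL_{\om_\al}$, whose value at $g$ is the coefficient of $v^+$ in $gv$. Its divisor $D_v$ is a Schubert divisor, and distinct vertices give distinct prime divisors. In particular, a generic $\al$-curve meets the $D_v$, $v\in\Om_\al$, in distinct points. For a dominant $\mu$ supported in $\Sigma$, the module $L(\mu)$ embeds in $H^0(\cB,\cL_\mu)$, and $y\in\Om$ corresponds to
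\[
f_{y,\mu}:=\prod_{\de\in\Sigma}f_{y_\de}^{\mu_\de}.
\]

\begin{lem}\label{fiber}
Let $Z\subseteq\Om$ and $\al\in\Sigma$. For $v\in Z_\al$, let $r_v$ be the rank of the set of points of $Z$ with $\al$-vertex $v$. Put $n_k:=|\{v\mid r_v\ge k\}|$ and $h(n):=|\{e\in E(\la_\al)\mid e<n\}|$. Then $\rk Z\ge\sum_{k\ge1}h(n_k)$.
\end{lem}

\begin{proof}
Let $V^0$ be the sum of the weight spaces $V_\nu$ such that $\la-\nu$ does not involve $\al$. After translating by a generic element of $G(\Kb)$, the points over $v$ span $u_vW_v$, where $W_v\subseteq V^0$ and $u_v$ is in the unipotent radical of the opposite maximal parabolic of type $\al$. Let $t_v$ be the coordinate of $u_v$ in the root group of $-\al$. On the $\al$-curve through the base point, $f_v$ is proportional to $1+t_vs$, so the $t_v$ are distinct.

Take the limit under a cocharacter that is orthogonal to $\al$ and contracts all the other negative root groups. Dimension cannot go up in the limit, so
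\[
\rk Z\ge\dim\sum_v x_{-\al}(t_v)W_v',\qquad W'_v\subseteq V^0,\quad \dim W'_v=r_v.
\]
Now $x_{-\al}(t)w=\sum_e t^eX_{-\al}^{(e)}w$, and the spaces $X_{-\al}^{(e)}V^0$ are independent. For $e\in E:=E(\la_\al)$, the divided power $X_{-\al}^{(e)}$ is injective on $V^0$. Indeed, it commutes with the positive root groups of the Levi subgroup, so a nonzero kernel would contain a $U$-fixed vector, hence $v^+$. Therefore
\[
\rk Z\ge\dim\sum_v W'_v\ot a_v,\qquad a_v:=(t_v^e)_{e\in E}.
\]
Filter $V^0$ by a generic complete flag, in order of decreasing dimension. The $k$-th graded piece of the last sum contains the $n_k$ vectors $a_v$ with $r_v\ge k$. By the Vandermonde determinant, these have rank at least $h(n_k)$.
\end{proof}

The next lemma combines the cycle lemma of combinatorics with an estimate of Loomis--Whitney type. Define $\theta\in(0,1]$ by $q^\theta=d$.

\begin{lem}\label{power}
If $Z\subseteq\Om$ satisfies \eqref{transv} and $|Z_\al|\le q$ for all $\al\in\Sigma\setminus J$, then $\rk Z\ge|Z|^\theta$.
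\end{lem}

\begin{proof}
We use induction on $|Z|$. If $|Z|>1$, choose $\al\in\Sigma\setminus J$ that is not constant on $Z$. Let $a_0,\dots,a_{m-1}$ be the digits of $\la_\al$ and put $D_k:=\prod_{i<k}(a_i+1)$, so that $D_m=d_\al\ge p^{m\theta}$. Shift the digits so that they start at an index where $D_kd_\al^{-k/m}$ is smallest. Then $D_k\ge p^{k\theta}$ for all $k\le m$.

We claim that $h(n)\ge n^\theta$ for $0\le n\le q$. This is clear for $n=0$ and $n=q$. Otherwise write $n=cp^k+n'$ with $0<c<p$ and $0\le n'<p^k$. If $c>a_k$, then $h(n)=D_{k+1}\ge n^\theta$. If $c\le a_k$, then by induction on $n$
\[
h(n)=cD_k+h(n')\ge cp^{k\theta}+(n')^\theta\ge n^\theta .
\]

The vector $(r_v)$ is the sum over $k$ of the indicator functions of the sets $\{v\mid r_v\ge k\}$. Lemma \ref{fiber}, the triangle inequality in $\ell^{1/\theta}$, and induction on $|Z|$ give
\[
\rk Z\ge\sum_kn_k^\theta\ge\Bigl(\sum_vr_v^{1/\theta}\Bigr)^\theta\ge|Z|^\theta. \qedhere
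\]
\end{proof}

Since $\rk Y=q^\theta<|Y|^\theta$, some $\al\in\Sigma\setminus J$ has $|Y_\al|=q+1$. Lemma \ref{fiber} then gives $d\ge d_\al$, so $d=d_\al$.

\section{Sets of smallest rank}\label{equal.sec}

We continue the proof of Proposition \ref{key} for $V=L(\la)$. We know that the $q+1$ points of $Y$ have distinct $\al$-vertices and that $\rk Y=d_\al$. Put $a:=\la_\al$.

\begin{lem}\label{digit}
There is a dominant weight $\mu$ supported in $\Sigma$ such that $b:=\mu_\al$ satisfies $1\le b<q$ and $E(b)=\{0,\dots,b\}$, and $Y$ has rank $b+1$ in $L(\mu)$. If $a=q-1$, one can take $\mu=\la$.
\end{lem}

\begin{proof}
The last sentence is clear, so suppose $a\ne q-1$. After a shift, the digits of $a$ satisfy $a_0\ne0$ and $a_{m-1}\ne p-1$, whence $a+p^{m-1}<q$. Write $\la=\mu+p\nu$ with $\mu$ $p$-restricted, so that $b=a_0$.

Scale the $f_v$ so that on a generic $\al$-curve, with coordinate $s$, we have $f_{y_\al}=1+t_ys$ and $f_{y_\de}=1$ for $\de\ne\al$. The function $t\colon y\mapsto t_y$ is injective on $Y$. For $\chi=\la,\mu,\nu$, let $C_\chi$ be the space of functions $y\mapsto\xi(f_{y,\chi})$ on $Y$, where $\xi$ is a linear form. Its dimension is the rank of $Y$ in $L(\chi)$. Taking coefficients of $(1+ts)^{\chi_\al}$ shows that $C_\chi$ contains $t^e$ for $e\in E(\chi_\al)$. As $\rk Y=d_\al$, these monomials span $C_\la$.

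Let $\phi\in C_\mu$. By the tensor product theorem, $\phi t^{pe}\in C_\la$ for all $e\in E(\nu_\al)$. Taking $e=0$, we see that $\phi$ is a polynomial in $t$ of degree at most $a$. Raise $e$ from $0$ to $\nu_\al$, adding 1 to one digit at a time. Each step raises the degree of $\phi t^{pe}$ by at most $p^{m-1}$, and a polynomial of degree less than $q$ is determined by its values on $Y$. So the degree is at most $a$ after every step. Hence $\deg\phi\le a-p\nu_\al=b$, and $\dim C_\mu=b+1$.
\end{proof}

We will use a Wronskian, in the manner of the Mason--Stothers theorem.

\begin{lem}\label{wr}
Let $s,s'$ be sections of $\cL_\chi$ that are linearly independent on a generic $\de$-curve, and put $k:=\pair{\chi}{\de}$. For some $j$ with $1\le j\le k$, there is a nonzero section of $\cL_{2\chi-j\de}$ that vanishes on every $\de$-curve where $s,s'$ are dependent. If $k=1$, it vanishes nowhere else.
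\end{lem}

\begin{proof}
On the variety of pairs $(z,z')$ lying on a common $\de$-curve, consider $s(z)s'(z')-s'(z)s(z')$. It has degree $k$ in $z'$, so it vanishes along the diagonal to an order $j$ with $1\le j\le k$. The conormal bundle of the diagonal is $\cL_{-\de}$, and the leading coefficient is the required section. For $k=1$ it is the determinant of two binary linear forms.
\end{proof}

For distinct $v,v'\in Y_\al$, let $\Delta_{vv'}$ be the section of $\cL_{2\om_\al-\al}$ obtained in this way from $f_v$ and $f_{v'}$ along the $\al$-curves.

\begin{lem}\label{isol}
Let $y\in Y$, let $\de\ne\al$ be a simple root, and let $\Lambda$ be the $\de$-curve through a generic point of $D_{y_\al}$. The sections $\Delta_{vv'}$ are all proportional on $\Lambda$. If $\mu_\de\ne0$, so are the sections $f_{y'_\de}$ for $y'\in Y$.
\end{lem}

\begin{proof}
Since $E(b)=\{0,\dots,b\}$, any $b+1$ non-proportional $b$-th powers of binary linear forms are independent. Restricting to a generic $\al$-curve, we see that any $b+1$ of the $f_{y',\mu}$ are independent. By Lemma \ref{digit}, any $b+2$ of them form a circuit.

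Say that $y$ is \emph{isolated} on an $\al$-curve $\pi$ if $f_{y,\mu}$ is nonzero on $\pi$ and its zero lies on no $D_{y'_\al}$ with $y'\ne y$. In that case, restrict to $\pi$ the relation of a circuit through $y$. The term for $y$ is nonzero and proportional to no other nonzero term. So all $b+2$ terms are nonzero and pairwise non-proportional. As $b+2\ge3$, such a circuit can be chosen through any two further points. Hence no $\Delta_{vv'}$ vanishes on $\pi$, and if $\mu_\de\neq 0$ then no $f_{y'_\de}$ does.

Choose a chamber containing $y$, and let $D^\circ$ be the corresponding open Schubert cell in $D_{y_\al}$. All points of $\Lambda$ but one, $z_0$, lie in $D^\circ$. The $\al$-curve through a point of $D^\circ$ has its other points in the big cell, so $f_{y,\mu}$ is nonzero on it. Each $f_{y'_\al}$ has degree 0 on $\Lambda$, so $\Lambda$ misses $D_{y'_\al}$ for $y'\ne y$. Thus $y$ is isolated on the $\al$-curve through every point of $\Lambda\setminus\{z_0\}$. The sections in question therefore vanish on $\Lambda$ at most at $z_0$. Sections of one line bundle on $\P^1$ with this property are proportional.
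\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
Suppose first that $q\ge3$. Assume that two of the $\Delta_{vv'}$ are independent on a generic $\de$-curve. Then $\de\ne\al$, and Lemma \ref{wr} applies with $k=-\pair{\al}{\de}$. It gives a nonzero section whose degree on $\al$-curves is
\[
-j\pair{\de}{\al}\le\pair{\al}{\de}\pair{\de}{\al}\le3 .
\]
By Lemma \ref{isol} this section vanishes on the $q+1\ge4$ divisors $D_{y_\al}$. These meet a generic $\al$-curve in distinct points, a contradiction. So the ratio of any two $\Delta_{vv'}$ is constant along generic $\de$-curves for every $\de$, and hence is constant. The identity
\[
\Delta_{vv'}f_{v''}+\Delta_{v'v''}f_v+\Delta_{v''v}f_{v'}=0
\]
now shows that $Y_\al$ is collinear in $\P(M_\al)$.

Write $f_{y,\la}=g_yf_{y_\al}^a$. The $f_{y_\al}$ lie in a pencil, so the linear relations among the restrictions of the $f_{y_\al}^a$ to a generic $\al$-curve $\pi$ do not depend on $\pi$. These restrictions have rank $d_\al=\rk Y$, so restriction to $\pi$ is injective on the span of $Y$. The relation on a circuit is unique up to a scalar, so $g_y/g_{y'}$ takes the same value on all such $\pi$ whenever $y,y'$ lie in a circuit. Any two points of $Y=\gamma\ell$ do. Comparing the divisors of $g_y$ and $g_{y'}$ gives $y_\de=y'_\de$ for $\de\in\Sigma\setminus\{\al\}$.

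Now let $q=2$. Then $\mu=\la$, all nonzero $\la_\de$ equal 1, and the three sections $f_{y,\la}$ form a circuit. A factor of two of them divides the third, so each type is either constant or injective on $Y$. Suppose two types are injective. Lemma \ref{isol} applies to both, so we may name them $\al,\de$ with $\pair{\de}{\al}\ge-2$. Lemma \ref{wr}, applied to two of the $f_{y_\de}$, gives a nonzero section of degree at most 2 on $\al$-curves. It vanishes on three divisors $D_{y_\al}$, a contradiction. So only the $\al$-vertex varies, and the relation on $Y$ is a relation among the $f_{y_\al}$.
\end{proof}

\section{Interlude: hyperbolic pairs}\label{hyp.sec}

For distinct $v,v'\in\Om_\al$, write $v\approx v'$ if the projective line joining them lies in the highest weight orbit in $\P(M_\al)$. This holds as soon as that line contains a third point of the orbit, because a maximal torus fixing $v$ and $v'$ is transitive on the rest of the line. We call such a pair \emph{ordinary} if it lies on an $\al$-line of $\Om_\al$, and \emph{hyperbolic} otherwise. Closely related lines are studied by means of opposition in \cite{KV,BV}.

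Suppose $V$ is irreducible and the component of $\al$ has a bond of multiplicity $p$. The special isogeny identifies its building with that of the dual group. For long $\al$, it identifies $M_\al$ with the fundamental module of a short root. \emph{In this situation we always arrange that $\al$ is short when discussing $\Om_\al$.}

\begin{lem}\label{class}
Hyperbolic pairs exist only if $\al$ is a short root in a component with two root lengths. Suppose that component is not $G_2$, and let $\Theta$ be the subdiagram of type $C_j$, $j\ge2$, running from $\al$ to the first long root. Then the hyperbolic pairs form one $G(K)$-orbit, that of the non-collinear pairs in the shadow of a residue of type $\Theta$.
\end{lem}

\begin{proof}
Move a pair $v\approx v'$ into the standard apartment, with $v=Kv^+$. The line joining them is a $T$-stable curve in the orbit. So it is the closure of the orbit of $v$ under the root group of $-\beta$, for some $\beta>0$. Its span contains $X_{-\beta}^{(k)}v^+$ for $0\le k\le n:=\pair{\om_\al}{\beta}$. If $n>1$, then $X_{-\beta}v^+=0$. We show that this cannot happen, except for short $\al$ in $G_2$.

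In a Weyl module the stabilizer of $Kv^+$ is reduced, so $X_{-\beta}v^+\neq 0$. Let $M_\al$ be irreducible and the type not $G_2$. Among the positive roots $\beta$ involving $\al$ with $X_{-\beta}v^+=0$, take one of least height; it is not $\al$. If $\de$ is simple and $(\beta,\de)>0$, then $\beta+\de$ is not a root, so $[X_\de,X_{-\beta}]=\pm X_{\de-\beta}$ kills $v^+$. By minimality, $\de=\al$ and $\beta-\al$ does not involve $\al$. Hence $(\beta,\beta-\al)\le0$, which forces $\al$ to be long and $\beta$ short. Then $[X_{\beta-\al},X_{-\beta}]=\pm2X_{-\al}$ kills $v^+$, so $p=2$, contrary to our convention.

For long $\al$ in $G_2$ we have $p\ne3$ by the convention, and $X_{-\beta}v^+=0$ forces $p\mid n$. So $p=n=2$ and $\beta$ is the highest root. But then $M_\al$ is the adjoint module and $X_{-\beta}v^+=\pm H_\beta\ne0$.

So $n=1$, that is, $\al^\vee$ has coefficient 1 in $\beta^\vee$. Two such coroots of the same length are conjugate under the Weyl group of $I\setminus\{\al\}$ \cite[Lemma 1]{ABS}. If $\beta$ has the length of $\al$, the pair is ordinary. Otherwise $\al$ is short, since a short simple coroot never has coefficient 1 in a long coroot. The highest root of $\Theta$ is then such a $\beta$.
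\end{proof}

\begin{lem}\label{count}
Consider the graph $(\Om_\al,\approx)$. For $\al_k$ in $C_n$ with $1<k<n$, and for short $\al$ in $F_4$, an ordinary pair has more common neighbors than a hyperbolic pair. For $\al_n$ in $B_n$, the two numbers are equal.
\end{lem}

\begin{proof}
For $B_n$, the graph is the collinearity graph of the half-spin geometry of $D_{n+1}$ by Lemmas \ref{env} and \ref{class}, so it is edge-transitive.

For $C_n$, the relation $v\approx v'$ means that the isotropic $k$-spaces $v,v'$ meet in dimension $k-1$. The pair is ordinary when $v+v'$ is isotropic. A common neighbor contains $v\cap v'$ or lies in $v+v'$. The number containing $v\cap v'$ is the same for all pairs. There are further ones exactly when $v+v'$ is isotropic.

For $F_4$, the shadow $R$ of a residue of type $\Theta$ is a linear subspace $\P^{2j-1}(K)$, with $j=2$ for $\al_3$ and $j=3$ for $\al_4$. It contains pairs of both kinds. For $z\notin R$, the set of points of $\P^{2j-1}$ related to $z$ is closed and stable under a Borel subgroup of $\Sp_{2j}$. So it comes from an isotropic subspace or the perpendicular of one. By transitivity, the number of $z$ that yield a given such subspace depends only on its dimension $r$.

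An ordinary pair lies in more of these subspaces than a hyperbolic pair if $2\le r\le2j-2$, and in equally many otherwise. The only case requiring a count is $j=3$, $r=4$, where the numbers are $q^3+2q^2+q+1$ and $q^3+q^2+q+1$. So it suffices to find one $z$ with $2\le r\le2j-2$. In the standard apartment, two points are related exactly when their weights differ by a root. The weight $\om_3-\al_3-\al_4$ is related to two of the four weights of $R$. The weight $\om_4-\al_1-\al_2-\al_3-\al_4$ is related to four of the six.
\end{proof}

\section{Permutations that preserve lines}\label{chow.sec}

We call a $G(K)$-invariant graph on $\Om$ \emph{admissible} if:
\begin{itemize}
\item collinear points are adjacent;
\item adjacent points differ in exactly one vertex, whose type we call the type of the edge;
\item an edge that is not on a line lies in a triangle whose other two edges are on lines, and its type is not in a component $G_2$.
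\end{itemize}
If two flags differ only in the $\al$-vertex, the shortest Weyl group element giving their relative position has $\al$ as its only descent on either side. So it is also the shortest element for the two $\al$-vertices. Consequently:
\begin{equation}\label{det}
\parbox{4.2in}{The $G(K)$-orbit of a pair of flags that differ only in the $\al$-vertex is determined by the orbit of the pair of $\al$-vertices.}
\end{equation}

\begin{prop}\label{types}
Let $\gamma\colon\Om\to\Om'$ be an isomorphism of admissible graphs, possibly for different groups. There is a bijection $\sigma\colon\Sigma\to\Sigma'$ such that $\gamma$ takes edges of type $\al$ to edges of type $\sigma\al$. Hence $\gamma$ induces incidence-preserving bijections $\gamma_\al\colon\Om_\al\to\Om'_{\sigma\al}$.
\end{prop}

\begin{proof}
On a closed walk no type occurs exactly once. Suppose edges $xy$, $xy'$ have different types. Then $y,y'$ are not adjacent. Their only possible common neighbor besides $x$ is obtained from $x$ by making both changes. If the result is a flag, it is a common neighbor by \eqref{det}, and we say that the two edges \emph{span a square}.

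\emph{Types at one point.} Call edges $xy$, $xy'$ \emph{linked} if $y,y'$ are adjacent or have at least three common neighbors. Linked edges have the same type. Consider the equivalence classes generated by this relation at $x$; they are preserved by $\gamma$.

Any two $\al$-lines through $x$ are joined by a chain in which consecutive lines lie in the shadow of a residue of type $\{\al,\de\}$ with $\de\notin\Sigma$. If that shadow is a projective plane or a generalized quadrangle, the edges on the two lines are linked. An edge not on a line is linked to one that is. So the edges of type $\al$ at $x$ form a single class, unless $\al$ is the only element of $\Sigma$ in a component $G_2$. For such a \emph{hexagonal} type, the classes are the $q+1$ lines through $x$.

The images of those $q+1$ lines are classes, each consisting of a single line, and no two of them span a square. So they belong to one component. If its type were not hexagonal, we would have three different types, each with a single line through $\gamma x$. Two such lines span a square unless their types are joined in the diagram, and the diagram has no triangles. So in every case $\gamma$ takes all edges of type $\al$ at $x$ to edges of one type $\sigma_x\al$. The same holds for $\gamma^{-1}$, so $\sigma_x$ is bijective.

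\emph{Moving the point.} By \eqref{conn}, it suffices to show that $\sigma_x=\sigma_y$ when $x,y$ lie on an $\al$-line. Clearly $\sigma_x\al=\sigma_y\al$. Let $\de\in\Sigma$ be joined to $\al$ by no bond or by a simple bond. In a residue of type $\{\al,\de\}$, the edge $xy$ lies on a cycle of length 4 or 6 whose types alternate. Consecutive edges of the image cycle have different types, and each type occurs at least twice. If only two types occur they alternate, and $\sigma_x\de=\sigma_y\de$.

Otherwise the length is 6, and the pattern of types is $abcabc$ or $abacbc$ up to symmetry. In both patterns the $a$-vertex and the $b$-vertex each take two values, and all four combinations occur. So the first two edges span a square. But no two consecutive edges of the original hexagon do, since an apartment of a projective plane has no further incidences. This is a contradiction.

At most one $\de$ is joined to $\al$ by a multiple bond, so $\sigma_x=\sigma_y$ by bijectivity. The last sentence of the proposition follows from \eqref{conn}.
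\end{proof}

The next result is a version of Chow's theorem. For classical types compare \cite{Chow} and \cite{Pan}; we include a uniform proof.

\begin{prop}\label{chow}
Let $\al,\al'$ be simple roots of split simple groups over $K$ of rank at least $2$. A bijection $\Om_\al\to\Om'_{\al'}$ that matches the lines is induced by an isomorphism of the buildings.
\end{prop}

\begin{proof}
Let $N$ be the set of neighbors of $\al$ in the diagram. The lines of $\Om_\al$ are the flags of type $N$. The lines of the geometry of these flags are the \emph{pencils}, each consisting of the $q+1$ lines through a point in the shadow of a residue of type $\{\al,\de\}$, $\de\in N$. We first show that the pencils are determined by the lines.

Consider a path $y,x,y'$ along two distinct lines. It lies in an apartment. So it is conjugate to the path with weights $\om-\al$, $\om$, $\om-\beta$, where $\om=\om_\al$ and $\beta$ is conjugate to $\al$ under the Weyl group of $I\setminus\{\al\}$. Put $n:=\pair{\beta}{\al}\in\{1,0,-1\}$. As $|\beta-\al|^2=(2-n)|\al|^2$, this number depends only on the pair $(y,y')$.

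\emph{Simple bonds.} If $y,y'$ are collinear, then $n=1$. Conversely, if $n=1$, then $\epsilon:=\beta-\al$ is a positive root of the same length as $\al$. We may take it antidominant for the simple roots outside $N\cup\{\al\}$. Some simple $\de$ has $(\epsilon,\de)>0$, and necessarily $\de\in N$. As $\pair{\epsilon}{\al}=-1$, we have $\pair{\de}{\al}=-1$, and $\epsilon-\de$ involves no root of $N$. So $(\epsilon,\epsilon-\de)\le0$ and $|\de|\le|\epsilon|$, whence $\epsilon=\de$. The two lines thus lie in the shadow of a residue that is a projective plane. Their pencil consists of the lines joining $x$ to the points of the line $yy'$.

This identifies the pencils for simple bonds. They connect all the lines through $x$ exactly when $\al$ is on no multiple bond.

\emph{Double bonds.} Suppose $\al$ is joined to $\de$ by a double bond. It has at most one other neighbor $\de'$, and the lines through $x$ form a product of at most two projective spaces. So there are at most three orbits of paths, with $\beta=s_{\de'}\al$, $s_\de\al$, $s_\de s_{\de'}\al$ and $n=1,0,-1$ respectively. In the last two cases $\nu:=2\om-\al-\beta$ is dominant, and its parabolic subgroup $P_\nu$ contains the stabilizer of $y$ and $y'$. That stabilizer is transitive on the common neighbors of $y$ and $y'$, because $n$ determines the orbit of a path.

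If $n=-1$, then $\pair{\nu}{\al}=1$, so $P_\nu$ fixes $x$, which is therefore the only common neighbor. If $n=0$, then $P_\nu$ is the stabilizer of the quadrangle that is the shadow of the standard residue of type $\{\al,\de\}$. So all common neighbors lie in this quadrangle. The pencils of type $\de$ are therefore the sets of lines joining $y$ to the common neighbors of $y$ and $y'$, where $y,y'$ are non-collinear with more than one common neighbor.

\emph{Triple bonds.} Here no such pair $y,y'$ exists, which distinguishes this case from the previous one. The lines through $x$ form one pencil.

Now apply Proposition \ref{types} to the collinearity graph on flags of type $N$. We get a bijection $\de\mapsto\de'$ from the neighbors of $\al$ to those of $\al'$, and bijections $\Om_\de\to\Om'_{\de'}$ that match lines and respect incidence with $\Om_\al$. Repeat with $\de$ in place of $\al$. A vertex is determined by its shadow in $\Om_\de$, so this returns the original map on $\Om_\al$. Continuing, we get a locally bijective map between the two diagrams, which is an isomorphism because they are trees. We also get bijections of the vertices of each type that preserve incidence between adjacent types. For a tree diagram, a choice of one vertex of each type is a chamber as soon as vertices of adjacent types are incident. So we have an isomorphism of buildings.
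\end{proof}

\begin{proof}[Proof of Theorem \ref{matroid}]
Let $\cG$ be the graph on $\Om$ whose edges are the images of collinear pairs under all rank-preserving permutations. By Proposition \ref{key}, the ends of an edge differ in one vertex, of type $\al$ say, and their $\al$-vertices are related by $\approx$.

Suppose that these vertices form a hyperbolic pair. Then $\al$ is short. If $\al$ is in $G_2$, or is $\al_1$ in $C_n$, then $\Sigma$ contains another node of the same component, because $G=\Gh$. The two $\al$-vertices are incident with a common vertex of that type, so they are collinear, a contradiction. Hence $\al$ is one of the roots in Lemma \ref{count}, with $n\ge3$ in type $B_n$. By Lemma \ref{class} and the argument for \eqref{det}, the edge lies in the shadow in $\Om$ of a residue of type $\Theta$. This is a polar space, so it contains a point collinear with both ends. Thus $\cG$ is admissible.

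Let $\gamma$ preserve rank, and apply Proposition \ref{types}. To each edge of the image of $\cG$ in $\Om_\al$, attach its number of common neighbors in that image and the number of edges of $\cG$ above it. Both are preserved by $\gamma_\al$. We claim that the ordinary edges are those for which this pair of numbers is lexicographically largest. If there are no hyperbolic edges, this is clear. Otherwise the image is all of $\approx$, and Lemma \ref{count} proves the claim except for $\al_n$ in $B_n$. In that case $\Sigma$ contains another node of the component. Two maximal isotropic subspaces meet in dimension $n-1$ if the pair is ordinary and $n-2$ if it is hyperbolic, so more edges lie above an ordinary pair.

Hence $\gamma$ takes collinear pairs to collinear pairs. By Proposition \ref{key}, $\gamma$ and the $\gamma_\al$ take lines to lines. The components of rank 1 are those where $\Om_\al$ is a single line, and for these any bijection is an isomorphism of buildings. In every other component choose $\al\in\Sigma$. By Proposition \ref{chow}, $\gamma_\al$ is induced by an isomorphism of buildings. The other vertices of this component are determined by their shadows in $\Om_\al$, so that isomorphism also induces the other $\gamma_\de$.
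\end{proof}

\section{From the building to the normalizer}\label{proof.sec}

The classification of finite simple groups enters only through the next lemma. For Weyl modules compare \cite{Dur}.

\begin{lem}\label{rank1}
Let $\ell\cong\P^1(K)$ be a line of rank $d<q$, and let $A$ be the group of projectivities of its span that preserve $\ell$. Then $\PGL_2(q)\subseteq A\subseteq\PGaL_2(q)$.
\end{lem}

\begin{proof}
The first inclusion is clear. For $q\le4$ we have $\PGaL_2(q)=\Sym(q+1)$, so let $q\ge5$. By \cite{Jones}, a primitive group of degree $n$ containing an $n$-cycle is one of the following: a subgroup of $\mathrm{AGL}_1(n)$ with $n$ prime; a group containing $\Alt(n)$; a group between $\PGL_k(s)$ and $\PGaL_k(s)$ with $n=(s^k-1)/(s-1)$; or one of three groups of degree 11 or 23. The group $A$ is triply transitive and contains a $(q+1)$-cycle. So either it has socle $\PSL_2(q)$ and we are done, or it contains $\Alt(q+1)$.

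In the second case, any $d$ points of $\ell$ are independent. A projectivity fixing $d+1$ of them is trivial, and a 3-cycle fixes $q-2$ points, so $q-2\le d$. The same argument applies to the $q+1$ coordinate functions on the space of relations, which has dimension $q+1-d\ge2$. It gives $q-2\le q+1-d$. So $q=5$ and $d=3$. But then $\ell$ consists of the six points of a conic, and $A=\PGL_2(5)$.
\end{proof}

For the converse direction we use the weights of Curtis and Richen \cite{Cur}.

\begin{lem}\label{conv}
The only simple $G(K)$-quotient of $V$ is $L(\la)$. Every $\tau\in\GL(V)$ that normalizes the image of $G(K)$ preserves $\Om$.
\end{lem}

\begin{proof}
Let $Q_\al$ be the subgroup generated by the $p$-elements of the minimal parabolic subgroup $P_\al(K)$. For a $q$-restricted weight $\nu$, say that a vector $w\ne0$ has \emph{signature} $\nu$ if:
\begin{itemize}
\item $B(K)$ acts on $w$ by $\nu$;
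\item $Q_\al$ fixes $w$ when $\nu_\al=0$;
\item the sum of the $q+1$ translates of $w$ by $Q_\al/(Q_\al\cap B(K))$ is zero when $\nu_\al=q-1$.
\end{itemize}
By Steinberg's theorems, $L(\nu)$ is the only simple module containing such a vector. The vector $v^+\in V$ has signature $\la$ and generates $V$ by Lemma \ref{span}. This gives the first claim.

After multiplying $\tau$ by an element of $G(K)$, it normalizes the images of $U(K)$ and $B(K)$, and so permutes the images of the $Q_\al$. Hence $w:=\tau v^+$ has a signature. As $w$ generates $V$, that signature is $\la$. Scale $w$ so that $w-v^+$ lies in the kernel of $V\to L(\la)$. If $w\ne v^+$, then $w-v^+$ has signature $\la$, and $L(\la)$ is a $G(K)$-composition factor of the kernel.

The $G$-composition factors of the kernel are $L(\mu)$ with $\mu<\la$. Every $G(K)$-composition factor of $L(\mu)$ has highest weight of height at most that of $\mu$. This follows by induction from the isomorphism $L(\mu_0+q\mu_1)\cong L(\mu_0)\ot L(\mu_1)$ of $G(K)$-modules. So $w=v^+$, and $\tau\Om=\Om$.
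\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $G=\Gh$. We begin with (2). Let $\tau\in\Gamma$. By Theorem \ref{matroid} it acts on $\Om$ through an automorphism of the building. On components of rank at least 2 this automorphism permutes the root groups, which are defined in terms of the building. So it permutes the corresponding factors of $H$. On a component of rank 1, $\tau$ maps the span of a line onto the span of a line of the same rank $d$, and so matches their groups of projectivities. If $d=q$, these groups are the factors $\Sym(q+1)$ of $H$. If $d<q$, Lemma \ref{rank1} shows that the factors $\PSL_2(q)$ of $H$ are characteristic in them. So $\tau$ normalizes $H$ as a permutation group, and hence in $\PGL(V)$ by Lemma \ref{span}.

Conversely, let $\tau$ normalize $H$. Write $H=H'\times H''$, $V=V'\ot V''$, and $\Om=\Om'\times\Om''$, where the second factors come from the Steinberg factors. As $H$ has trivial center, its decomposition into indecomposable direct factors is unique. No factor of $H'$ is isomorphic to $\Sym(q+1)$, so $\tau$ normalizes $H'$ and $H''$. It then normalizes the algebra $1\ot\End(V'')$ spanned by $H''$, and therefore $\tau=\tau'\ot\tau''$.

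A Sylow $p$-subgroup of $H''$ fixes a point of $\Om''$, because $|\Om''|$ is prime to $p$. It fixes no other point of $\P(V'')$, because it contains a conjugate of the image of $U(K)$. So $\tau''$ preserves $\Om''$. The $p$-elements of the preimage of $H'$ in $\GL(V')$ generate the image of $G'(K)$, where $G'$ is the product of the non-Steinberg factors. So $\tau'$ preserves $\Om'$ by Lemma \ref{conv}.

Now let $K$ be infinite. By density, $\Gamma$ is the image of the $K$-points of the stabilizer $S$ of $\O$. The normalizer of $G$ stabilizes $\O$, which is the only closed orbit spanning $V$ \cite[Lemma 1.5]{BGL}. If $p=0$, the converse is \cite[Th.~3.2]{BGL}, since $\Gh$ has no factor from lines 1--3 of Table \ref{tab}. If $p>0$, everything is defined over $\F_p$, so it suffices to show that each $\tau\in S(\overline{\F}_p)$ normalizes $G$. For all sufficiently divisible $m$, with $q=p^m$, the element $\tau$ is defined over $\F_q$ and all $\la_\al<q-1$. By (2), $\tau$ normalizes the image of $G(\F_q)$ modulo scalars. These groups have dense union, so $\tau$ normalizes $\mathbb{G}_m.G$ and its derived group.
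\end{proof}

\begin{proof}[Proof of Corollary \ref{restricted}]
Assume $G=\Gh$ and let $\tau\in\Gamma$. Under our hypotheses, an isomorphism between irreducible buildings of rank at least 2 is induced by an isomorphism of groups and a field automorphism \cite[5.8--5.10]{Tits}. By Theorem \ref{matroid} and Lemma \ref{rank1}, $\tau$ therefore acts on $\Om$ as an automorphism of $G$ followed by a field automorphism on each simple factor. The resulting automorphism of $G(K)$ fixes the class of $L(\la)$, by Lemma \ref{conv}. A nontrivial field automorphism shifts digits and destroys $p$-restrictedness. So the field automorphisms are trivial, and the diagram automorphism fixes $\la$. By \cite[Prop.~2.2]{BGL}, some element of $N_{\GL(V)}(G)(K)$ acts on $\Om$ as $\tau$ does. Now apply Lemma \ref{span}.
\end{proof}

\section{On the remaining hypotheses}

For irreducible $V$, the bound on $\la$ in Theorem \ref{main}(2) costs nothing. If $\Om$ does not span $V$, a preserver can be altered at will on a complement of the span. Suppose $\Om$ spans $V=L(\sum q^k\la_k)$, with each $\la_k$ $q$-restricted. Then the $G$-module $\bigotimes L(\la_k)$, which agrees with $V$ on $G(K)$, is generated by its highest weight vector. It is also its own contravariant dual, so it is $L(\sum\la_k)$. Repeating this, we reach a $q$-restricted weight with the same minimal elements.

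For Weyl modules the bound cannot be raised. For $\SL_2$ with $\la=q$, the $q+1$ points of $\Om$ are independent, and $\Gamma$ is the whole projective monomial group. We do not determine $\Gamma$ for Weyl modules beyond this bound, nor for non-split groups.

Invertibility is needed, although it is automatic in the setting of \cite[Prop.~1.8]{BGL}. If $F/K$ is a field extension of degree $n>1$, then $x\ot y\mapsto xy\ot1$ is a singular endomorphism of $F\ot_KF$ that preserves rank 1.

Finally, Theorem \ref{main}(1) is a statement about points, and it does not hold for group schemes when $p>0$ and $V$ is an arbitrary irreducible module. Take $G=\Sp_4$ and $V=L(\om_1)\ot L(\om_2)^{(p)}$. Then $\O$ consists of the pairs of a point $x\in\P^3$ and an isotropic line containing $x^{(p)}$. The Frobenius kernel of $\GL_4$, acting on the first tensor factor, stabilizes $\O$ but does not normalize $G$. This is an instance of the non-reduced automorphism groups described in \cite{Mac}.

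\end{document}
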